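\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title[The lattice $W_m$ pencil via a Green's function]{The Poisson pencil of the lattice $W_m$-algebra via a Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\DD{\mathcal D}
\def\AAA{\mathcal A}
\def\SSS{\mathcal S}
\def\PP{\mathcal P}
\def\ba{\mathbf a}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We give a short proof of Mar\'i Beffa's theorem that the Poisson pencil of the lattice $W_m$-algebra lifts to two pre-symplectic forms on twisted polygons and equals the pencil given by discrete Drinfel'd-Sokolov reduction. The proof rests on one identity, obtained by applying a difference operator to a Green's function, and no bracket is expanded in coordinates. We also reprove that the traces of fractional powers commute for both brackets, and we show that the kernel of the second form has dimension exactly $m-1$.
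\end{abstract}
\maketitle

\section{Introduction and Background}

The generalized KdV hierarchies are flows on scalar differential operators of order $m$. They are Hamiltonian for two compatible Poisson brackets, and their Hamiltonians are the traces of the fractional powers of the operator \cite{GD,Adler}. One can write the brackets directly in the algebra of pseudo-differential operators, or obtain them from first order matrix operators by Drinfel'd-Sokolov reduction \cite{DS}.

Both constructions exist on a periodic lattice. Mar\'i Beffa and Wang \cite{MW} reduced the twisted bracket of \cite{STS,FRS}, together with a second tensor, to the moduli space of twisted projective polygons. Calini and Mar\'i Beffa \cite{CM} proved that the two reductions are compatible by lifting them to $2$-forms $\omega_1,\omega_2$ on polygons. On the scalar side, De Sole, Kac, Valeri and Wakimoto \cite{DKVW} obtained a pencil whose parameter is the constant term of a difference operator. Izosimov and Mar\'i Beffa \cite{IM} defined the lattice $W_m$-algebra as a quotient of a Poisson-Lie bracket on difference operators, and identified it with the first bracket of \cite{MW}. Mar\'i Beffa \cite{MB} then showed that
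\begin{enumerate}
\item[(i)] dilating the term of order zero turns the bracket of \cite{IM} into a pencil;
\item[(ii)] the generators of this pencil lift to $\omega_1$ and $\omega_2$, in both centro-affine and projective geometry, and the pencil is the one of \cite{MW,CM};
\item[(iii)] the functions $\Tr D^{s/m}$ commute for both generators, and the kernel of $\omega_2$ has dimension at least $m-1$.
\end{enumerate}
The main theorem, and the one that takes most of the work, is (ii). Its proof in \cite{MB} starts from formulas of \cite{IM} for gradients on $\GL(m)^N$. It runs two recursions through products of companion matrices, expands $\omega_2$ and the second bracket as multiple sums, and compares them. The main results of \cite{IM} and \cite{CM} then supply the link with the reduced brackets.

In this paper we replace all of these steps by Lemma \ref{key} and its consequences. If a difference operator $D$ annihilates a polygon $\gamma$ and $V$ is the variational derivative of a function $f$, the lemma says that the coordinates of the vector field $(VD)_+\gamma$ in a natural coframe are the partial derivatives of $f$. Each of the four equalities that make up (ii) then takes a few lines (Theorem \ref{main}). We also prove (i) and (iii), in Theorems \ref{pencil} and \ref{commute}, and improve the bound in (iii) to an equality. The only result we quote is that the Poisson-Lie bracket is Poisson (Proposition \ref{sklyanin}). In the centro-affine case the formula for $\omega_1$ in \cite{MB} requires a small correction to the choice of vector field, which is explained in Remark \ref{lift}.

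The dilation in Section 5 and the operator $Z^s$ in Section 7 are taken from \cite{MB}. So is the idea of reading the forms from the first row and column of the frame evolution, and identity \eqref{row} is derived there for $k\ge1$ by the recursion mentioned above. The facts on gradients in Section 3 go back to \cite{MW,IM}, and we reprove them. Green's functions of difference equations are classical, and our covectors $\ell_n$ form the usual dual polygon (see \cite{Iz}). The trace argument of Section 7 is that of \cite{GD,Adler}, used on the lattice in \cite{Kup,DKVW}. Our contribution is the direct proof of \eqref{row} and its use as a characterization of the vector field.

\section{Difference operators and the lattice $W_m$-algebra}

Fix coprime integers $m\ge2$ and $N\ge1$, and put $\eps=(-1)^{m-1}$. Coefficients of operators are $N$-periodic sequences, sums over $n$ run over one period, and $(\T u)_n=u_{n+1}$. Since $N$ and $m$ are coprime, a periodic sequence fixed by $\T^m$ is constant. Hence $1-\T^m$ maps onto the periodic sequences of mean zero, and $1+\T+\dots+\T^{m-1}$ is invertible on periodic sequences.

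For a pseudodifference operator $P=\sum_{i\le k}p^i\T^i$ we write $P=P_++P_0+P_-$ for the splitting into positive, zero and negative powers of $\T$. We set $\Tr P=\sum_np^0_n$ and $\langle P,P'\rangle=\Tr PP'$. This pairing is symmetric, and $\langle P_+,P'\rangle=\langle P,P'_-\rangle$.

Let $\DD$ be the space of operators $D=\sum_{k=0}^ma^k\T^k$ with $a^0$ and $a^m$ nowhere zero. The variational derivative of a function $f$ on $\DD$ is
\[
V=\sum_{k=0}^m\T^{-k}v^k,\qquad v^k_n=\frac{\partial f}{\partial a^k_n},\qquad\text{so that}\quad df=\langle dD,V\rangle .
\]
The derivative of a second function $g$ will always be called $W=\sum_k\T^{-k}w^k$.

\begin{proposition}[\cite{STS}, {\cite[Section 2]{IM}}]\label{sklyanin}
Let $r(P)=\frac12(P_+-P_-)$. Then
\[
\{f,g\}_1=\langle r(DV)D-Dr(VD),W\rangle
\]
is a Poisson bracket on $\DD$.
\end{proposition}

Consider the operator
\begin{equation}\label{E1}
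E_1(V)=(DV)_+D-D(VD)_+=D(VD)_{\le0}-(DV)_{\le0}D .
\end{equation}
The two expressions show that it contains only the powers $\T,\dots,\T^m$. Since $r(P)=P_++\frac12P_0-\frac12P$, we have
\begin{equation}\label{first}
\{f,g\}_1=\langle E_1(V),W\rangle+\tfrac12\langle(DV)_0,(DW)_0\rangle-\tfrac12\langle(VD)_0,(WD)_0\rangle .
\end{equation}
For nowhere zero sequences $\alpha,\beta$, the substitution $D\mapsto\alpha D\beta$ sends $V$ to $\beta^{-1}V\alpha^{-1}$ and preserves \eqref{first}. This gives two reductions.

\emph{The centro-affine, or $\GL(m)$, case.} Let $\AAA\subset\DD$ be given by $a^m=-1$. We identify a function on $\AAA$ with its extension invariant under $D\mapsto\alpha D$. Its derivative then satisfies $(DV)_0=0$.

\emph{The projective, or $\SL(m)$, case.} Let $\SSS\subset\AAA$ be given by $a^0=\eps$. For positive $\alpha,\beta$, the substitution $D\mapsto\alpha D\beta$ adds $(1-\T^m)\log\beta$ to $\log|a^0/a^m|$. So each orbit near $\SSS$ contains exactly one operator with $a^m=-1$ and $a^0$ constant, and every function $f$ on $\SSS$ has an extension invariant on both sides. On $\SSS$ the derivative of such an extension satisfies
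\begin{equation}\label{SLder}
v^k_n=\partial f/\partial a^k_n\quad(0<k<m),\qquad (DV)_0=(VD)_0=0 .
\end{equation}
For $f=0$ these equations say $\eps v^0_n=v^m_n=v^m_{n-m}$. Thus they determine $V$ up to a constant multiple of $C=\eps+\T^{-m}$. Now $C$ is the derivative of the invariant function $\sum_n\log|a^0_n/a^m_n|$, which vanishes on $\SSS$, so at any point every solution of \eqref{SLder} comes from an invariant extension. As $E_1(C)=\eps[D_+,D]=0$, the bracket on $\SSS$ does not depend on the extensions. This is the lattice $W_m$-algebra.

A function invariant on both sides is in particular left invariant. Therefore every identity that we prove in the centro-affine case also holds in the projective case.

\section{Twisted polygons and the discrete Drinfel'd-Sokolov reduction}

Let $\PP_M$ be the space of twisted polygons with monodromy $M\in\GL(m)$. These are the sequences $\gamma_n\in\RR^m$ with $\gamma_{n+N}=M\gamma_n$ whose frames $\rho_n=(\gamma_n,\dots,\gamma_{n+m-1})$ have determinants $\Delta_n\ne0$. Each polygon satisfies $D\gamma=0$ for a unique $D\in\AAA$, and each $D\in\AAA$ arises in this way. With $\ba_n=(a^0_n,\dots,a^{m-1}_n)^T$ we have
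\[
\rho_{n+1}=\rho_nK_n,\qquad K_n=(e_2,\dots,e_m,\ba_n),\qquad \Delta_{n+1}=\eps a^0_n\Delta_n .
\]
For $M\in\SL(m)$, the polygons with all $\Delta_n=1$ form a submanifold $\PP^1_M$. They are the normalized lifts of projective polygons, and their operators lie in $\SSS$. A tangent vector to $\PP_M$ is a sequence $X_n\in\RR^m$ with $X_{n+N}=MX_n$. It moves the frame by $X(\rho_n)=\rho_nQ^X_n$, where
\[
Q^X_n=\rho_n^{-1}(X_n,\dots,X_{n+m-1})
\]
is periodic in $n$.

Let $H\subset\GL(m)$ be the stabilizer of $e_1$, and let $H^N$ act on $\GL(m)^N$ by $L_n\mapsto h_{n+1}L_nh_n^{-1}$. Any $L$ can be written as $L_n=\tilde\rho_{n+1}^{-1}\tilde\rho_n$, and for generic $L$ the vectors $\gamma_n=\tilde\rho_ne_1$ form a twisted polygon. The action changes $\tilde\rho$ without changing $\gamma$, so a generic orbit contains exactly one point of the form $L=K^{-1}$. Hence a function $f$ on $\AAA$ defines an invariant function $\hat f$ of $L$. At $L=K^{-1}$, its right gradient $x^f$ and its shifted left gradient $y^f$ are defined by
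\[
d\hat f=\sum_n\tr(x^f_nL_n^{-1}dL_n),\qquad y^f_{n+1}=L_nx^f_nL_n^{-1}.
\]
Let $\sigma(\xi,\eta)=\sum_{i<j}\xi_{ij}\eta_{ji}+\frac12\sum_i\xi_{ii}\eta_{ii}$ be the standard $r$-matrix. Its symmetric part is $\frac12\tr\xi\eta$, and we call its skew part $\hat\sigma$. The two reduced brackets of \cite{MW}, in the form used in \cite[Section 3]{CM}, are
\begin{align*}
\{f,g\}_R&=\sum_n\bigl(\hat\sigma(x^f_n,x^g_n)+\hat\sigma(y^f_n,y^g_n)-\sigma(x^f_n,y^g_n)+\sigma(x^g_n,y^f_n)\bigr),\\
\{f,g\}_0&=\frac12\sum_n[x^g_n,x^f_n]_{11}.
\end{align*}
In those papers the group is $\SL(m)$ and $H$ is the stabilizer of the line $\RR e_1$. This is again a special case. Indeed, composing an invariant function on $\SL(m)^N$ with $L_n\mapsto(\det L_n)^{-1/m}L_n$ gives a function $\hat f$ as above. It has the same gradients, and it is invariant under rescaling the vertices, that is, under $D\mapsto\alpha D\beta$.

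\begin{lemma}\label{grad}
The matrix $x^f_n-y^f_n$ vanishes outside its first row, and
\begin{align}
X(f)&=\sum_n\tr\bigl((x^f_n-y^f_n)Q^X_n\bigr),\label{Xf}\\
(x^f_n)_{1,k+1}&=-a^0_nv^k_n\qquad(0\le k<m),\label{xrow}\\
\{f,g\}_R&=\frac12\sum_n\tr(y^f_nx^g_n-x^f_ny^g_n).\label{R}
\end{align}
\end{lemma}

\begin{proof}
Varying $\rho_n$ by $\rho_n\xi_n$, with $\xi$ periodic, changes $L_n$ by $L_n\xi_n-\xi_{n+1}L_n$ and $\hat f$ by $\sum_n\tr((x^f_n-y^f_n)\xi_n)$. This gives \eqref{Xf}. The variation vanishes whenever all $\xi_ne_1=0$, which gives the first claim. Next, $L_n^{-1}dL_n=-dK_nK_n^{-1}=-d\ba_n\,e_1^T/a^0_n$, which gives \eqref{xrow}. Finally, the two sides of \eqref{R} differ by $\sum_n\hat\sigma(x^f_n-y^f_n,x^g_n-y^g_n)$, and $\hat\sigma$ is zero on two matrices supported in the first row.
\end{proof}

\section{Connecting the two constructions}

To a function $f$ on $\AAA$ we attach the polygonal vector field
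\[
X^f=(VD)_+\gamma ,
\]
and we write $Q^f$ for $Q^{X^f}$. Let $\ell_n=e_1^T\rho_n^{-1}$. This covector takes the value $1$ on $\gamma_n$, vanishes on $\gamma_{n+1},\dots,\gamma_{n+m-1}$, and takes the value $a^0_n$ on $\gamma_{n+m}$. The numbers $\ell_n(X_{n+k})$, $0\le k<m$, form the first row of $Q^X_n$.

\begin{lemma}\label{key}
The field $X^f$ is the only sequence of vectors $X$ such that
\begin{equation}\label{row}
\ell_n(X_{n+k})=-a^0_nv^k_n\qquad\text{for all $n$ and all }0\le k<m .
\end{equation}
Every tangent vector at $\gamma$ is the value of some $X^f$.
\end{lemma}

\begin{proof}
Fix $n$ and truncate the scalar solution $\ell_n(\gamma)$ of $D$, setting
\[
u_j=\ell_n(\gamma_j)\quad(j>n),\qquad u_j=0\quad(j\le n).
\]
Then $u_j=0$ for all $j<n+m$, and $u_{n+m}=a^0_n$. So $u$ is a Green's function: $(Du)_n=-a^0_n$, and $(Du)_j=0$ for $j\ne n$.

Let $j=n+k$ with $0\le k<m$. To the right of $j$ the sequence $u$ agrees with $\ell_n(\gamma)$, while at $j$ and to its left it vanishes. Therefore
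\[
\ell_n(X^f_j)=\bigl((VD)_+u\bigr)_j=(VDu)_j=\sum_{i=0}^mv^i_{j-i}(Du)_{j-i}=-a^0_nv^k_n .
\]

Equations \eqref{row} prescribe the values of $\ell_{j-m+1},\dots,\ell_j$ on $X_j$. These covectors form a basis, because their matrix against $\gamma_{j-m+1},\dots,\gamma_j$ is unitriangular. This proves uniqueness. Finally, given a tangent vector $X$, equations \eqref{row} define periodic sequences $v^k$, and then $X=X^f$ at $\gamma$ for the linear function $f=\sum_n\sum_{k<m}v^k_na^k_n$.
\end{proof}

The next two statements relate $X^f$ to the scalar and to the matrix construction.

\begin{proposition}\label{scalar}
We have $X^f(g)=\langle E_1(V),W\rangle$, and consequently
\begin{equation}\label{skew}
\{f,g\}_1=\tfrac12\bigl(X^f(g)-X^g(f)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\dot D$ be the variation of $D$ along $X^f$. From $D\gamma=0$ and \eqref{E1} we get $\dot D\gamma=-DX^f=E_1(V)\gamma$. Thus $\dot D-E_1(V)$ annihilates $\gamma$ and contains only $\T^0,\dots,\T^m$, so it equals $cD$ for a sequence $c$. The first claim follows, as $\langle cD,W\rangle=\langle c,(DW)_0\rangle=0$. To get \eqref{skew}, take the part of \eqref{first} that is skew in $f$ and $g$.
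\end{proof}

\begin{proposition}\label{matrix}
The matrices $Q^f_n$ and $x^f_n$ have the same first row and the same first column.
\end{proposition}

\begin{proof}
For the rows, compare \eqref{row} with \eqref{xrow}. For the columns, put $J_n=\rho_nx^f_n\rho_n^{-1}$. By Lemma \ref{grad}, the image of $J_n-J_{n-1}=\rho_n(x^f_n-y^f_n)\rho_n^{-1}$ lies in $\RR\gamma_n$. Hence $\ell_nJ_{n+k}=\ell_nJ_n$ for $0\le k<m$, and
\[
\ell_n(J_{n+k}\gamma_{n+k})=\ell_n(J_n\gamma_{n+k})=(x^f_n)_{1,k+1}=-a^0_nv^k_n .
\]
By the uniqueness in Lemma \ref{key}, $X^f_n=J_n\gamma_n$. That is, $Q^f_ne_1=x^f_ne_1$.
\end{proof}

\section{The Poisson pencil}

Following \cite{MB}, let $\phi_\lambda(D)=D_++\lambda^{-1}D_0$ for $\lambda\neq0$, and define
\[
\{f,g\}_2=\langle E_2(V),W\rangle,\qquad E_2(V)=(DV_-)_+D_0-D_0(V_-D)_+ .
\]
The operator $E_2(V)$ contains only $\T,\dots,\T^{m-1}$ and depends only on $v^1,\dots,v^{m-1}$. On $\SSS$ it equals $\eps[D,V_-]_+$.

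\begin{theorem}\label{pencil}
The push-forward of $\{\,,\}_1$ by $\phi_\lambda$ is $\{\,,\}_1+(\lambda-1)\{\,,\}_2$. Every linear combination of the two brackets is Poisson on $\DD$, on $\AAA$ and on $\SSS$.
\end{theorem}

\begin{proof}
The push-forward is obtained from \eqref{first} by multiplying $D_0$ by $\lambda$ and dividing $V_0$ and $W_0$ by $\lambda$. This does not change the last two terms of \eqref{first}, and $W_0$ does not occur in the first. Substituting $D=D_++D_0$ and $V=V_-+V_0$ in \eqref{E1} gives
\begin{equation}\label{split}
E_1(V)=(D_+V_-)_+D_+-D_+(V_-D_+)_++[D_+,D_0V_0]+E_2(V).
\end{equation}
Here $E_2(V)$ gets multiplied by $\lambda$ and the other terms do not change, which proves the first claim.

The Jacobi identity for $\{\,,\}_1+(\lambda-1)\{\,,\}_2$ is polynomial in $\lambda$ and holds for $\lambda\ne0$. So it holds coefficient by coefficient, and hence for every linear combination. Finally, $\phi_\lambda$ commutes with $D\mapsto\alpha D\beta$ and $E_2(C)=0$, so both reductions of Section 2 apply to the whole pencil.
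\end{proof}

\section{Pre-symplectic forms and the equality of the pencils}

Write $X\ell_n$ for the derivative of the covector $\ell_n$ along $X$. The two forms on $\PP_M$ are
\begin{align*}
\omega_1(X,Y)&=\frac12\sum_n\frac{\Delta_n}{\Delta_{n+1}}\bigl((X\ell_n)(DY)_n-(Y\ell_n)(DX)_n\bigr),\\
\omega_2(X,Y)&=\sum_n\bigl((X\ell_n)Y_n-(Y\ell_n)X_n\bigr).
\end{align*}
In \cite{MB} they are written with $\theta_n=\det(\,\cdot\,,\gamma_{n+1},\dots,\gamma_{n+m-1})$. One recovers those expressions, up to the sign convention for $\omega_2$, by substituting $\ell_n=\theta_n/\Delta_n$. We have $X\ell_n=-e_1^TQ^X_n\rho_n^{-1}$ and $Y_n=\rho_nQ^Y_ne_1$, and differentiating $D\gamma=0$ gives $(DY)_n=-\rho_nY(\ba_n)$. Therefore
\begin{align}
\omega_1(X,Y)&=\frac\eps2\sum_n\frac1{a^0_n}\,e_1^T\bigl(Q^X_n\,Y(\ba_n)-Q^Y_n\,X(\ba_n)\bigr),\label{om1}\\
\omega_2(X,Y)&=\sum_n[Q^Y_n,Q^X_n]_{11}.\label{om2}
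\end{align}

\begin{theorem}\label{main}
In the centro-affine case, and hence in the projective case,
\[
\{f,g\}_1=\eps\,\omega_1(X^f,X^g)=\{f,g\}_R,\qquad
\{f,g\}_2=\omega_2(X^f,X^g)=2\{f,g\}_0 .
\]
In particular, the pencil of Theorem \ref{pencil} is the Drinfel'd-Sokolov pencil.
\end{theorem}

\begin{proof}
\emph{The first bracket.} By \eqref{row}, for every $Y$ we have
\[
\sum_n\frac1{a^0_n}\,e_1^TQ^f_n\,Y(\ba_n)=-\sum_n\sum_{k<m}v^k_n\,Y(a^k_n)=-Y(f).
\]
So \eqref{om1} gives $\eps\,\omega_1(X^f,X^g)=\frac12(X^f(g)-X^g(f))$, which is $\{f,g\}_1$ by \eqref{skew}.

Only the first column of $Q^X_n$ enters \eqref{Xf}. Proposition \ref{matrix} therefore gives $X^f(g)=\sum_n\tr((x^g_n-y^g_n)x^f_n)$, and the skew part of this expression is \eqref{R}.

\emph{The second bracket.} Only first rows and first columns enter \eqref{om2}. Proposition \ref{matrix} therefore gives $\omega_2(X^f,X^g)=2\{f,g\}_0$.

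Since $D_+\gamma=-a^0\gamma$, we have $X^g=\bigl((W_-D)_+-a^0w^0\bigr)\gamma$. This operator has order less than $m$, so its coefficients form the first column of $Q^g$. Pairing that column with the row \eqref{row} gives
\[
\sum_n(Q^f_nQ^g_n)_{11}=-\langle D_0(W_-D)_+,V\rangle+\sum_n(a^0_n)^2v^0_nw^0_n .
\]
The last sum is symmetric in $f$ and $g$, so
\[
\omega_2(X^f,X^g)=\langle D_0(W_-D)_+,V\rangle-\langle D_0(V_-D)_+,W\rangle .
\]
The first term on the right is $\Tr(D_0W_-DV_-)=\langle(DV_-)_+D_0,W\rangle$. Hence the right side is $\langle E_2(V),W\rangle=\{f,g\}_2$.
\end{proof}

\begin{corollary}
The forms $\omega_1$ and $\omega_2$ are closed. In the projective case $X^f$ is Hamiltonian for $\omega_1$, in the sense that $\omega_1(Y,X^f)=\eps\,Y(f)$ for all $Y$.
\end{corollary}

\begin{proof}
For the second claim, write $Y=X^g$ at the given point by Lemma \ref{key}. By \eqref{first} and \eqref{SLder}, $\eps\,\omega_1(X^g,X^f)=\{g,f\}_1=\langle E_1(W),V\rangle=X^g(f)$.

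The form $\omega_2$ is the differential of $\sum_n\ell_n(d\gamma_n)$. For $\omega_1$ we use the computation of Polyakov and Wiegmann \cite{PW}. Let $\mu_n=d\rho_n\,\rho_n^{-1}$ and $\tau_n=\mu_{n+1}-\mu_n=\rho_n\,d\ba_n\,\ell_n/a^0_n$. With products of forms understood as wedge products, \eqref{om1} reads $\omega_1=\frac\eps2\sum_n\tr\mu_n\tau_n=\frac\eps2\sum_n\tr\mu_n\mu_{n+1}$. From $d\mu_n=\mu_n^2$ we get
\[
3\,d\tr\mu_n\mu_{n+1}=\tr\tau_n^3+\tr\mu_n^3-\tr\mu_{n+1}^3 .
\]
Here $\tr\tau_n^3=(da^0_n/a^0_n)^3=0$. The other terms cancel in the sum over a period, because $\mu_{n+N}=M\mu_nM^{-1}$.
\end{proof}

\begin{remark}\label{lift}
The constant factors in Theorem \ref{main} depend on conventions, and some overall signs differ from those printed in \cite{MB}. There is one further difference. The vector field used in \cite{MB} is $r(VD)\gamma=X^f+\frac12(VD)_0\gamma$. In the projective case it equals $X^f$. In the centro-affine case it differs from $X^f$ by a rescaling $c\gamma$. Since $Q^{c\gamma}$ is diagonal, rescalings lie in the kernel of \eqref{om2}, and the formula for $\omega_2$ holds with either field.

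The centro-affine formula for $\omega_1$, however, requires $X^f$. (The proof in \cite{MB} uses \eqref{row} with $k=0$, which singles out $X^f$.) To see this, note that \eqref{om1} gives $\eps\,\omega_1(b\gamma,c\gamma)=\frac12\sum_n(b_nc_{n+m}-c_nb_{n+m})$. Let $N\ge5$, let $\delta^i$ be the indicator of $i$ modulo $N$, and take $f=\log|a^0_0|$ and $g=\log|a^0_{2m}|$. Then $X^f=-\delta^0\gamma$ and $X^g=-\delta^{2m}\gamma$, so $\{f,g\}_1=0$. The other two fields are $-\frac12(\delta^0+\delta^m)\gamma$ and $-\frac12(\delta^{2m}+\delta^{3m})\gamma$, and on them $\eps\,\omega_1$ equals $\frac18$.
\end{remark}

\section{Commuting Hamiltonians from fractional powers}

We now work on $\SSS$. There is a unique operator $R=\T+\sum_{j\ge0}b^j\T^{-j}$ with $R^m=-D$. Indeed, the coefficient of $\T^{m-1-j}$ in this equation expresses $(1+\T+\dots+\T^{m-1})b^j$ through $D$ and $b^0,\dots,b^{j-1}$. Fix $\zeta$ with $\zeta^m=-1$, and put
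\[
\Lambda=D^{1/m}=\zeta R,\qquad \F_s=\Tr\Lambda^s\quad(s\ge1).
\]
The constant $\zeta$ may be complex. This is harmless, since $\zeta^{-s}\F_s$ is real and all our formulas are linear in each Hamiltonian.

Powers of $\T$ in $V$ that are positive or lower than $-m$ contribute nothing to $(DV)_0$, $(VD)_0$, $E_1(V)$, $E_2(V)$ or $(VD)_+\gamma$. So we need not remove them from a variational derivative.

\begin{proposition}\label{lax}
The operator $Z^s=\frac sm\bigl(\Lambda^{s-m}-\eps(\Lambda^s)_0\bigr)$ is a derivative of $\F_s$ in the sense of \eqref{SLder}. The corresponding polygonal field is $X^{\F_s}=\frac sm(\Lambda^s)_{\ge0}\,\gamma$, and the two Hamiltonian fields of $\F_s$ are
\begin{equation}\label{flows}
E_1(Z^s)=\frac sm\,[(\Lambda^s)_{\ge0},D],\qquad E_2(Z^s)=\eps\,\frac sm\,[(\Lambda^{s-m})_{\ge0},D].
\end{equation}
\end{proposition}

\begin{proof}
Since $D=\Lambda^m$ and the trace is cyclic,
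\begin{equation}\label{dF}
d\F_s=s\Tr(\Lambda^{s-1}d\Lambda)=\frac sm\Tr(\Lambda^{s-m}dD).
\end{equation}
Also $(DZ^s)_0=(Z^sD)_0=0$, because $D_0=\eps$. This proves \eqref{SLder}. The formula for $X^{\F_s}$ follows from $D_+\gamma=-\eps\gamma$.

By \eqref{E1} we have $E_1(\Lambda^{s-m})=[(\Lambda^s)_+,D]$, and by \eqref{split} we have $E_1(-\eps c)=[c,D]$ for any sequence $c$. This gives the first formula in \eqref{flows}. For the second, $[D,(\Lambda^{s-m})_-]=[(\Lambda^{s-m})_{\ge0},D]$ because $\Lambda$ commutes with $D$, and the right side contains only positive powers of $\T$.
\end{proof}

\begin{theorem}\label{commute}
The functions $\F_s$, $s\ge1$, are in involution for both brackets. At every point of $\SSS$, the differentials of $\F_1,\dots,\F_{m-1}$ form a basis of the kernel of $\{\,,\}_2$. At every point of $\PP^1_M$, the kernel of the restriction of $\omega_2$ has dimension exactly $m-1$, and modulo rescalings it is spanned by $X^{\F_1},\dots,X^{\F_{m-1}}$.
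\end{theorem}

\begin{proof}
Both fields in \eqref{flows} are tangent to $\SSS$ and have the form $[P,D]$. By \eqref{dF}, the derivative of $\F_p$ along such a field is $\frac pm\Tr(\Lambda^{p-m}[P,D])=\frac pm\Tr(P[D,\Lambda^{p-m}])=0$.

For $0<k<m$, formula \eqref{flows} gives $E_2(Z^{m-k})=0$, and the negative part of $Z^{m-k}$ begins with a nonzero constant times $\T^{-k}$. So $d\F_1,\dots,d\F_{m-1}$ are independent and lie in the kernel. Conversely, suppose that $[D,V_-]_+=0$ and $v^1=\dots=v^{k-1}=0$, with $k<m$. The term of order $m-k$ gives $v^k_{n-m}=v^k_n$, so $v^k$ is constant. We can remove it by subtracting a multiple of $Z^{m-k}$. By induction on $k$, these differentials span the kernel.

Lemma \ref{key} identifies $T_\gamma\PP_M$ with the space of all $(v^0,\dots,v^{m-1})$, and the rescalings $c\gamma$ with the subspace $v^1=\dots=v^{m-1}=0$. A rescaling changes $\log\Delta_n$ by $c_n+\dots+c_{n+m-1}$, so the rescalings form a complement to $T_\gamma\PP^1_M$. Thus $v^1,\dots,v^{m-1}$ are linear coordinates on $T_\gamma\PP^1_M$. By Theorem \ref{main}, in these coordinates $\omega_2$ is the form $\langle E_2(V),W\rangle$, whose kernel we have just found.
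\end{proof}

The flows \eqref{flows} therefore commute, and they form the integrable hierarchy of \cite{MB}. For $s>m$, the flow of $\F_s$ for the second bracket is a constant multiple of the flow of $\F_{s-m}$ for the first, so every flow of the hierarchy is biHamiltonian.

\begin{thebibliography}{99}

\bibitem{Adler} M. Adler, \emph{On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg-de Vries type equations}, Invent. Math. 50 (1979), 219--248.

\bibitem{CM} A. Calini and G. Mar\'i Beffa, \emph{Integrable evolutions of twisted polygons in centro-affine $\RR^m$}, Int. Math. Res. Not. IMRN (2022), no. 6, 4318--4375; arXiv:1909.13435.

\bibitem{DKVW} A. De Sole, V. G. Kac, D. Valeri and M. Wakimoto, \emph{Local and non-local multiplicative Poisson vertex algebras and differential-difference equations}, Comm. Math. Phys. 370 (2019); arXiv:1809.01735.

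\bibitem{DS} V. G. Drinfel'd and V. V. Sokolov, \emph{Lie algebras and equations of Korteweg-de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{FRS} E. Frenkel, N. Reshetikhin and M. A. Semenov-Tian-Shansky, \emph{Drinfeld-Sokolov reduction for difference operators and deformations of $W$-algebras I. The case of Virasoro algebra}, Comm. Math. Phys. 192 (1998), 605--629.

\bibitem{GD} I. M. Gelfand and L. A. Dickey, \emph{Fractional powers of operators and Hamiltonian systems}, Funct. Anal. Appl. 10 (1976), 259--273.

\bibitem{Iz} A. Izosimov, \emph{The pentagram map, Poncelet polygons, and commuting difference operators}, arXiv:1906.10749.

\bibitem{IM} A. Izosimov and G. Mar\'i Beffa, \emph{What is a lattice $W$-algebra?}, Int. Math. Res. Not. IMRN (2023); arXiv:2206.14757.

\bibitem{Kup} B. A. Kupershmidt, \emph{Discrete Lax equations and differential-difference calculus}, Ast\'erisque 123 (1985).

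\bibitem{MB} G. Mar\'i Beffa, \emph{$W_m$-algebras and fractional powers of difference operators}, Nonlinearity 37 (2024), 095011; arXiv:2309.09932. Our comparisons refer to the arXiv text.

\bibitem{MW} G. Mar\'i Beffa and J. P. Wang, \emph{Hamiltonian evolutions of twisted polygons in $\mathbb{RP}^n$}, Nonlinearity 26 (2013); arXiv:1207.6524.

\bibitem{PW} A. M. Polyakov and P. B. Wiegmann, \emph{Goldstone fields in two dimensions with multivalued actions}, Phys. Lett. B 141 (1984), 223--228.

\bibitem{STS} M. A. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985), 1237--1260.

\end{thebibliography}

\end{document}
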